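\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{A short proof of approximate ultrahomogeneity for $L_p(L_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Tursi's theorem that the Banach lattice $L_p(L_q)$ is approximately ultrahomogeneous over its finitely generated sublattices whenever $1\leq p,q<\infty$ and $p/q\notin\N$. The same method gives her two companion results: homogeneity over finitely generated $BL_pL_q$ lattices for all $p\neq q$, and the failure of the theorem for $p/q=2,3,\dots$.
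\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The aim of this paper is to derive the homogeneity of $L_p(L_q)$ from two textbook facts, the Weierstrass approximation theorem and the isomorphism theorem for measures.

Fix $1\leq p,q<\infty$. For $x$ in a real Bochner lattice $L_p(\Omega;L_q(\Omega'))$, put $N[x](s)=\|x(s)\|_q$. Then $\|x\|=\|N[x]\|_p$, and $N[x+y]^q=N[x]^q+N[y]^q$ for disjoint $x$ and $y$. A Banach lattice that is lattice isometric to a band in such a space is called a \textit{$BL_pL_q$ lattice} (see \cite{HR07}). When $\Omega=\Omega'=[0,1]$, we write simply $L_p(L_q)$. An \textit{embedding} is always a linear isometry preserving the lattice operations, and an \textit{automorphism} is an embedding of a lattice onto itself.

A Banach lattice $X$ is \textit{approximately ultrahomogeneous} (AUH) over a class of finitely generated Banach lattices if the following holds. Given a member $E$ of the class with generators $e_1,\dots,e_m$, embeddings $f_1,f_2:E\to X$ and $\varepsilon>0$, some automorphism $\phi$ of $X$ satisfies $\|\phi f_1(e_i)-f_2(e_i)\|<\varepsilon$ for all $i$.

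\begin{center}
\begin{tikzcd}
X \arrow[rr,dashed,"\phi"] & & X \\
& E \arrow[lu,"f_1"] \arrow[ru,"f_2"'] &
\end{tikzcd}
\end{center}

Results of this kind begin with Lusky \cite{Lusky}, who deduced the linear analogue for $L_p$, $p\neq4,6,8,\dots$, from the equimeasurability theorem of Plotkin \cite{Plotkin} and Rudin \cite{Rudin}. As a lattice, $L_p$ is AUH for every $p$ (see \cite{FLMT}). For Bochner spaces, Greim, Jamison and Kami\'nska \cite{GJK} showed that almost transitivity passes from a Banach space $Y$ to $L_p([0,1];Y)$.

For $p\neq q$, Henson and Raynaud \cite{HR11} proved that the theory of $L_p(L_q)$ is separably categorical, and that it eliminates quantifiers exactly when $p/q\notin\N$. One ingredient is an equimeasurability theorem for the functions $N[x_j]$ \cite[Proposition 3.2]{HR11}. Approximate ultrahomogeneity can be deduced from their results by the Ryll-Nardzewski theorem of continuous logic \cite{BBHU}.

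Tursi \cite{Tursi} gave a proof without model theory that $L_p(L_q)$ is AUH over its finitely generated sublattices when $p/q\notin\N$. She first describes the copies of finite dimensional $BL_pL_q$ lattices in $L_p(L_q)$, perturbs them isometrically to have full support, and conjugates them by changes of variables on the square. She then proves equimeasurability using a multidimensional Carleman theorem \cite{deJeu}, and reduces the general case to the first one by a discretization and an extension theorem.

The proof below needs none of this structure theory. To a tuple $\bx$ of disjoint positive elements we attach a measure $\mu_\bx$ on a simplex. Its moments are, up to constants, Taylor coefficients of a function built from the norm on the span of $\bx$. Two tuples with the same measure are matched by applying one lemma about scalar functions twice: in $L_p$, to match the functions $N[x_j]$, and then in $L_q$, to match the fibers. The fiber maps are chosen from a countable list, so measurability is immediate. Supports have to be adjusted only in the scalar lemma, where the perturbation need not be isometric.

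The homogeneity theorems are Tursi's, and the contribution here is the proof. Several of its ingredients are also known. Reading off the moments of a bounded function from a Taylor expansion of the norm goes back at least to Forelli \cite{Forelli}. The change of density that defines $\mu_\bx$ is standard in the isometric theory of $L_p$, and the scalar lemma is a form of the lattice homogeneity of $L_p$ (compare \cite[Section 3]{FLMT}). Treating base and fibers separately is a version, for several vectors, of the idea behind the result of \cite{GJK}.

In Section \ref{s:prelims} we define $\mu_\bx$ and prove three elementary lemmas. Section \ref{s:bands} constructs the automorphisms, and then applies them to $BL_pL_q$ lattices. Section \ref{s:main} proves the main theorem, using nothing beyond Corollary \ref{c:criterion}. Section \ref{s:failure} gives an explicit counterexample for $p/q=2,3,\dots$.

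\section{Preliminaries}\label{s:prelims}

Throughout, $r=p/q$ and $L_a=L_a[0,1]$. A \textit{disjoint tuple} $\bx=(x_1,\dots,x_n)$ consists of mutually disjoint elements $x_j\geq0$, some of which may be zero. Maps act on tuples coordinatewise. Let
\[
\Delta=\{z\in\R^n_+ : z_1+\dots+z_n=1\}.
\]

Given a disjoint tuple $\bx$ in $L_p(\Omega;L_q(\Omega'))$, put $\rho_\bx=N[\sum_j x_j]$. Since $\rho_\bx^q=\sum_jN[x_j]^q$, there is a measurable map $\theta_\bx:\Omega\to\Delta$, uniquely determined where $\rho_\bx>0$, such that
\[
N[x_j]=\rho_\bx\,(\theta_\bx)_j^{1/q}\qquad(1\leq j\leq n).
\]
The \textit{profile} of $\bx$ is the finite Borel measure on $\Delta$ given by
\[
\mu_\bx(C)=\int_{\{\theta_\bx\in C\}}\rho_\bx^p .
\]
By disjointness, for all real $a_1,\dots,a_n$,
\begin{equation}\label{e:norm}
\Big\|\sum_j a_jx_j\Big\|^p=\int_\Delta\Big(\sum_j|a_j|^qz_j\Big)^r\,d\mu_\bx(z).
\end{equation}

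\begin{lemma}\label{l:moments}
Let $\bx$ and $\by$ be disjoint $n$-tuples with $\|\sum a_jx_j\|=\|\sum a_jy_j\|$ for all real $a_j$, and let $d\geq0$ be an integer with $r(r-1)\cdots(r-d+1)\neq0$. Then every monomial of degree $d$ has the same integral for $\mu_\bx$ and $\mu_\by$.
\end{lemma}

\begin{proof}
By \eqref{e:norm}, the function $\Phi(v)=\int_\Delta(v\cdot z)^r\,d\mu(z)$ on $(0,\infty)^n$ is the same for $\mu=\mu_\bx$ and $\mu=\mu_\by$. The integrand is smooth and $\Delta$ is compact, so we may differentiate under the integral sign. At $v=(1,\dots,1)$ we have $v\cdot z=1$ on $\Delta$. Hence, for every multi-index $\alpha$ of order $d$,
\[
\partial^\alpha\Phi(1,\dots,1)=r(r-1)\cdots(r-d+1)\int_\Delta z^\alpha\,d\mu(z).\qedhere
\]
\end{proof}

The next lemma, a case of Freudenthal's spectral theorem, lets us pass from generators to disjoint tuples.

\begin{lemma}\label{l:span}
Let $E$ be a closed sublattice of $L_p(L_q)$, let $e_1,\dots,e_m\in E$, and let $\varepsilon>0$. Then $E$ contains a disjoint tuple whose span is at distance less than $\varepsilon$ from every $e_i$.
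\end{lemma}

\begin{proof}
View the elements as functions on $[0,1]^2$, and put $u=\sum|e_i|$. The measurable sets $A\subseteq\{u>0\}$ with $u\one_A\in E$ form an algebra. It contains $\{e_i>cu\}$ for each real $c$, because $u\wedge k(e_i-cu)^+\to u\one_{\{e_i>cu\}}$ in norm as $k\to\infty$, by dominated convergence. Since $|e_i|\leq u$, for any $\delta>0$ the algebra contains a finite partition $A_1,\dots,A_n$ of $\{u>0\}$ on whose pieces every $e_i/u$ oscillates by at most $\delta$. Each $e_i$ then differs pointwise by at most $\delta u$ from a linear combination of the $u\one_{A_j}$.
\end{proof}

Let $1\leq a<\infty$. A \textit{change of variables} on $L_a$ is an operator
\[
Uh=w\cdot(h\circ\tau),
\]
where $\tau$ is a Borel isomorphism of $[0,1]$, $w$ is a strictly positive Borel function, and $\tau$ carries $w^a\,dt$ to Lebesgue measure. It is an automorphism of $L_a$, with inverse $h\mapsto(h/w)\circ\tau^{-1}$. When $a=p$, the same formula applied to $L_q$-valued functions defines an automorphism of $L_p(L_q)$, still denoted $U$, and
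\begin{equation}\label{e:lift}
N[Ux]=UN[x].
\end{equation}

We use the isomorphism theorem for measures in the following form \cite[Theorem 17.41]{Kechris}: between any two standard Borel spaces with atomless probability measures, there is a measure preserving Borel isomorphism.

\begin{lemma}\label{l:scalar}
Let $\bu$ and $\bv$ be disjoint $n$-tuples in $L_a$, and let $\varepsilon>0$. Then some change of variables $U$ satisfies
\[
\|Uu_j-v_j\|_a<\big|\,\|u_j\|_a-\|v_j\|_a\big|+\varepsilon\qquad(1\leq j\leq n).
\]
\end{lemma}

\begin{proof}
Since $U$ is to be an isometry, we may perturb the tuples slightly. Set all the $u_j$ to zero on $[0,\delta]$, split their common zero set into $n$ pieces of positive measure, and give $u_j$ the value $\delta$ on the $j$th piece. Thus we may assume that the sets $\{u_j>0\}$ are Borel, have positive measure, and partition $[0,1]$. We assume the same of the sets $\{v_j>0\}$.

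Let $\hat u_j$ and $\hat v_j$ be the normalizations of $u_j$ and $v_j$. On $\{v_j>0\}$, let $\tau$ be a Borel isomorphism onto $\{u_j>0\}$ carrying $\hat v_j^a\,dt$ to $\hat u_j^a\,dt$, and let $w=\hat v_j/(\hat u_j\circ\tau)$. Then $\tau$ carries $w^a\,dt$ to $dt$, and the resulting operator has $U\hat u_j=\hat v_j$. Therefore $\|Uu_j-v_j\|_a=\big|\,\|u_j\|_a-\|v_j\|_a\big|$.
\end{proof}

\section{Automorphisms, and homogeneity over $BL_pL_q$ lattices}\label{s:bands}

We first show, for arbitrary $p$ and $q$, that tuples with the same profile are approximately conjugate. The first step uses Lemma \ref{l:scalar} in the fibers.

\begin{lemma}\label{l:fiber}
Let $\bx$ and $\by$ be disjoint $n$-tuples in $L_p(L_q)$, and let $\varepsilon>0$. Then some automorphism $T$ of $L_p(L_q)$ satisfies
\[
\|Tx_j-y_j\|\leq\|N[x_j]-N[y_j]\|_p+\varepsilon\qquad(1\leq j\leq n).
\]
\end{lemma}

\begin{proof}
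The pairs $(\bu,\bv)$ of disjoint $n$-tuples in $L_q$ form a separable metric space. For fixed $U$, the inequalities of Lemma \ref{l:scalar} define an open subset of this space, and by that lemma these subsets cover it. So countably many of them cover it, say those given by $U_1,U_2,\dots$.

For almost every $s$, the pair $(\bx(s),\by(s))$ lies in this space. Let $k(s)$ be the least index whose open set contains it. The function $k$ is measurable, so $(Th)(s)=U_{k(s)}h(s)$ defines an automorphism of $L_p(L_q)$. By construction,
\[
N[Tx_j-y_j]\leq\big|N[x_j]-N[y_j]\big|+\varepsilon\quad\text{a.e.}
\]
Now take $L_p$ norms.
\end{proof}

The second step uses Lemma \ref{l:scalar} in the base.

\begin{proposition}\label{p:orbit}
Let $\bx$ and $\by$ be disjoint $n$-tuples in $L_p(L_q)$ with $\mu_\bx=\mu_\by$, and let $\varepsilon>0$. Then some automorphism $\phi$ of $L_p(L_q)$ satisfies $\|\phi x_j-y_j\|<\varepsilon$ for all $j$.
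\end{proposition}

\begin{proof}
Fix $\delta>0$. Partition $\Delta$ into nonempty Borel sets $C_1,\dots,C_m$ on which each function $z_j^{1/q}$ oscillates by at most $\delta$, and let $c_{kj}\in[0,1]$ be one of its values on $C_k$. Put
\[
u_k=\rho_\bx\one_{\{\theta_\bx\in C_k\}},\qquad v_k=\rho_\by\one_{\{\theta_\by\in C_k\}}.
\]
Then
\[
\Big|N[x_j]-\sum_kc_{kj}u_k\Big|\leq\delta\rho_\bx,\qquad\Big|N[y_j]-\sum_kc_{kj}v_k\Big|\leq\delta\rho_\by .
\]
The tuples $\bu$ and $\bv$ are disjoint in $L_p$, and $\|u_k\|_p^p=\mu_\bx(C_k)=\mu_\by(C_k)=\|v_k\|_p^p$. So Lemma \ref{l:scalar} gives a change of variables $S$ on $L_p$ with $\|Su_k-v_k\|_p<\delta/m$ for all $k$. By \eqref{e:lift},
\[
\|N[Sx_j]-N[y_j]\|_p=\|SN[x_j]-N[y_j]\|_p\leq\delta\big(\|\rho_\bx\|_p+1+\|\rho_\by\|_p\big).
\]
Take $\delta$ so small that the right side is less than $\varepsilon/2$. Let $T$ be given by Lemma \ref{l:fiber} for $S\bx$, $\by$ and $\varepsilon/2$, and put $\phi=TS$.
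\end{proof}

\begin{corollary}\label{c:criterion}
Let $f_1,f_2:E\to L_p(L_q)$ be embeddings of a Banach lattice $E$ such that $\mu_{f_1(\bx)}=\mu_{f_2(\bx)}$ for every disjoint tuple $\bx$ in $E$. Then for all $e_1,\dots,e_m\in E$ and $\varepsilon>0$, some automorphism $\phi$ of $L_p(L_q)$ satisfies $\|\phi f_1(e_i)-f_2(e_i)\|<\varepsilon$ for all $i$.
\end{corollary}

\begin{proof}
Lemma \ref{l:span}, applied to $f_1(E)$, gives a disjoint tuple $\bx$ in $E$ and elements $e_i'$ of its span with $\|e_i-e_i'\|<\varepsilon/3$. Proposition \ref{p:orbit}, applied to $f_1(\bx)$ and $f_2(\bx)$ with a small enough error, gives $\phi$ with $\|\phi f_1(e_i')-f_2(e_i')\|<\varepsilon/3$ for all $i$. The triangle inequality finishes the proof.
\end{proof}

This is all that the main theorem requires. In the rest of the section we verify the hypothesis of Corollary \ref{c:criterion} for $BL_pL_q$ lattices. In a band, a tuple can be cut into pieces whose profiles are nearly point masses, and for such pieces the moments of order at most two suffice. As in \cite{Tursi}, we call $x$ and $y$ \textit{base disjoint} if $N[x]N[y]=0$ a.e.

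\begin{proposition}\label{p:rigid}
Let $p\neq q$, let $E$ be a band in $L_p(\Omega;L_q(\Omega'))$, and let $f:E\to L_p(L_q)$ be an embedding. Then $\mu_{f(\bx)}=\mu_\bx$ for every disjoint tuple $\bx$ in $E$.
\end{proposition}

\begin{proof}
Since $r(r-1)\neq0$, Lemma \ref{l:moments} shows that $\mu_{f(\bu)}$ and $\mu_\bu$ agree on polynomials of degree at most $2$, for every disjoint tuple $\bu$ in $E$. A disjoint pair $\bu=(u_1,u_2)$ is base disjoint exactly when $\int z_1z_2\,d\mu_\bu=0$. Hence $f$ preserves base disjointness of positive elements.

Partition $\Delta$ into finitely many nonempty Borel sets $C_k$ of diameter at most $\delta$, choose $c_k\in C_k$, and put $M_k=\mu_\bx(C_k)$. The tuple $\bx^k=\one_{\{\theta_\bx\in C_k\}}\bx$ lies in $E$, and its profile is the restriction of $\mu_\bx$ to $C_k$. The elements $\sum_jx_j^k$ are base disjoint for different $k$, and so are their images under $f$. Therefore
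\[
\mu_\bx=\sum_k\mu_{\bx^k},\qquad\mu_{f(\bx)}=\sum_k\mu_{f(\bx^k)}.
\]

Let $\nu$ be either $\mu_{\bx^k}$ or $\mu_{f(\bx^k)}$. By the first paragraph, in both cases $\nu$ has mass $M_k$ and $\int|z-c_k|^2\,d\nu\leq\delta^2M_k$. If $g$ is $1$-Lipschitz on $\Delta$, the Cauchy--Schwarz inequality gives
\[
\Big|\int g\,d\nu-g(c_k)M_k\Big|\leq\int|z-c_k|\,d\nu\leq\delta M_k .
\]
Summing over $k$, we get $|\int g\,d\mu_{f(\bx)}-\int g\,d\mu_\bx|\leq2\delta\mu_\bx(\Delta)$. Since $\delta$ is arbitrary and Lipschitz functions are dense in $C(\Delta)$, the two measures are equal.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.8]{Tursi}}]\label{t:bands}
If $1\leq p,q<\infty$ and $p\neq q$, then $L_p(L_q)$ is AUH over the finitely generated $BL_pL_q$ lattices.
\end{theorem}

\begin{proof}
Realize the given lattice $E$ as a band. For embeddings $f_1,f_2$ of $E$ and a disjoint tuple $\bx$ in $E$, Proposition \ref{p:rigid} gives $\mu_{f_1(\bx)}=\mu_\bx=\mu_{f_2(\bx)}$. Apply Corollary \ref{c:criterion}.
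\end{proof}

\begin{remark}
The proof uses only the map $N$ and multiplication by characteristic functions on $\Omega$. It therefore applies unchanged to bands in the abstract $L_pL_q$ lattices of \cite{HR07}.
\end{remark}

\section{Homogeneity over all sublattices when $p/q\notin\N$}\label{s:main}

When $r$ is not an integer, Lemma \ref{l:moments} applies in every degree, and no assumption on $E$ is needed. The following is the equimeasurability theorem of \cite[Proposition 3.2]{HR11} and \cite[Theorem 4.1]{Tursi}, expressed in terms of profiles.

\begin{proposition}\label{p:equi}
Let $p/q\notin\N$, and let $f_1,f_2:E\to L_p(L_q)$ be embeddings of a Banach lattice $E$. Then $\mu_{f_1(\bx)}=\mu_{f_2(\bx)}$ for every disjoint tuple $\bx$ in $E$.
\end{proposition}

\begin{proof}
The tuples $f_1(\bx)$ and $f_2(\bx)$ satisfy the hypothesis of Lemma \ref{l:moments}, and none of $r,r-1,r-2,\dots$ is zero. So the two profiles agree on all polynomials. These are dense in $C(\Delta)$ by the Weierstrass theorem.
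\end{proof}

\begin{theorem}[{\cite[Theorem 4.7]{Tursi}}]\label{t:main}
If $1\leq p,q<\infty$ and $p/q\notin\N$, then $L_p(L_q)$ is AUH over its finitely generated sublattices.
\end{theorem}

\begin{proof}
By Proposition \ref{p:equi}, Corollary \ref{c:criterion} applies to any two embeddings of such a sublattice.
\end{proof}

\section{Non-homogeneity for $p/q=2,3,\dots$}\label{s:failure}

Suppose now that $r\geq2$ is an integer, and put $m=r+1$. As in \cite{Rudin} and \cite{Tursi}, the counterexample comes from two different measures with the same moments up to a given order. We take the even and odd halves of a binomial distribution. Proposition \ref{p:rigid} replaces the description of the isometries of Bochner spaces \cite{Sourour} that is used in \cite{Tursi}.

Partition $[0,1]$ into intervals $A_0,\dots,A_m$, where $A_k$ has length $2^{-m}\binom mk$. Let $P_k=A_k\times[0,k/m)$ and $Q_k=A_k\times[k/m,1]$, and define disjoint pairs in $L_p(L_q)$ by
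\[
\bx=\sum_{k\text{ even}}(\one_{P_k},\one_{Q_k}),\qquad\by=\sum_{k\text{ odd}}(\one_{P_k},\one_{Q_k}).
\]
The profile $\mu_\bx$ has mass $2^{-m}\binom mk$ at $(k/m,1-k/m)$ for each even $k$, and no other mass. The same holds for $\mu_\by$ with $k$ odd.

\begin{lemma}\label{l:example}
The assignment $x_j\mapsto y_j$ extends to an embedding of the two dimensional sublattice spanned by $\bx$.
\end{lemma}

\begin{proof}
By \eqref{e:norm},
\[
\|a_1x_1+a_2x_2\|^p-\|a_1y_1+a_2y_2\|^p=2^{-m}\sum_{k=0}^m(-1)^k\binom mk g(k),
\]
where $g(k)=\big(|a_1|^q\,k/m+|a_2|^q(1-k/m)\big)^r$. Up to sign, the sum is the $m$th finite difference of a polynomial of degree less than $m$, so it vanishes.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.6]{Tursi}}]\label{t:failure}
If $p/q\in\{2,3,\dots\}$, then $L_p(L_q)$ is not AUH over its two dimensional sublattices.
\end{theorem}

\begin{proof}
Let $\phi$ be any automorphism of $L_p(L_q)$. By Proposition \ref{p:rigid}, $\mu_{\phi\bx}=\mu_\bx$, and this measure has mass $2^{-m}$ at $(0,1)$. So on the set $B=\{\theta_{\phi\bx}=(0,1)\}$ we have $N[\phi x_1]=0$, while $\|\one_BN[\phi x_2]\|_p=2^{-m/p}$. On the other hand, $N[y_2]\leq mN[y_1]$ a.e., because every odd $k$ is at least $1$. Hence, on $B$,
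\[
N[\phi x_2]\leq N[\phi x_2-y_2]+mN[y_1]\leq N[\phi x_2-y_2]+mN[\phi x_1-y_1].
\]
Taking $L_p$ norms over $B$ gives
\[
\|\phi x_2-y_2\|+m\|\phi x_1-y_1\|\geq2^{-m/p}.
\]
Thus no automorphism brings the inclusion close to the embedding of Lemma \ref{l:example}.
\end{proof}

\begin{remark}
For $p=q$, the lattice $L_p(L_p)=L_p([0,1]^2)$ is lattice isometric to $L_p$, and Lemmas \ref{l:span} and \ref{l:scalar} show that it is AUH. So $L_p(L_q)$ is AUH over its finitely generated sublattices if and only if $p/q\notin\{2,3,\dots\}$.
\end{remark}

\end{document}
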